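\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Ad}{{\operatorname{Ad}}}
\newcommand{\RD}{{\mathrm{dim}}_{\mathrm{Rok}}^{\mathrm{c}}}

\title[Large values of Rokhlin dimension]{Large values of Rokhlin dimension via Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hirshberg and Phillips: for each nontrivial finite group, the finite values of Rokhlin dimension with commuting towers are unbounded among actions on simple AF algebras with unique trace. A matrix identity and one Chern class computation take the place of equivariant $K$-theory and the Atiyah--Segal completion theorem. The same argument gives actions of all nontrivial compact Lie groups on simple AH algebras. We also show that, for finite groups, every positive even value is attained.
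\end{abstract}

\maketitle

\section{Introduction}

The Rokhlin dimension of a finite group action was defined in \cite{HWZ} by allowing several towers of positive elements in place of the single tower of projections in the Rokhlin property. The definition was extended to compact groups in \cite{Gardella}. We are concerned with the version in which the towers must commute, denoted $\RD$.

In several settings only a few values are possible. Without commuting towers, strongly outer actions of finite groups on a large class of simple $C^*$-algebras have Rokhlin dimension at most $2$ (\cite[Theorem A]{GHV}). With commuting towers, actions of $\Z$ take no values other than $0$, $1$, $2$, and $\infty$ (\cite{Vaidyanathan}). Finite groups with commuting towers behave differently. The value $2$ was found for an action of $\Z_2$ on a simple AF algebra in \cite[Example 4.28]{GHS}. Hirshberg and Phillips then proved that every nontrivial finite group acts on simple AF algebras with unique trace with $\RD$ finite but as large as desired (\cite[Theorem 3.3]{HP}).

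Their proof, the only one we know of, goes through equivariant $K$-theory. One shows that a bound on $\RD$ forces a corresponding power of the augmentation ideal to annihilate $K^G_*(A)$. One then uses the completion theorem of \cite{AS} to find a class over a join of copies of $G$ which is not annihilated, and follows this class through a direct system.

We replace these steps with two observations about a subgroup $\Z_p \subseteq G$ of prime order. First, the elements of $d+1$ commuting towers can be arranged into an invertible matrix of size $N = p^d$ which the generator of $\Z_p$ multiplies by $e^{2 \pi i/p}$. Second, there is no such matrix over $C(X, M_r)$ if $X$ is a $(2N-1)$-connected free $\Z_p$-space and $p$ does not divide $r$, as one sees from the $N$-th Chern class modulo $p$. The resulting lower bound is explicit, is proved directly from the definition of $\RD$, and does not depend on the connecting maps of the direct system.

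The direct system we use for finite groups is the one in \cite{HP}, which is of the type studied by Goodearl (\cite{Goodearl}). As in \cite{HP}, the classification theorem of \cite{EGL} is used to recognize the limit as an AF algebra. It plays no part in the bounds on $\RD$. The two observations also have classical sources. The matrices are those of generalized Clifford algebras (see \cite{Morris}), and the Chern class computation is modeled on Stiefel's argument about real division algebras (see \cite[Section 4]{MS}). Invertible matrices which are homogeneous for a cyclic group action were used for noncommutative Borsuk--Ulam theorems in \cite{Passer}.

Since the connecting maps do not matter, the analog for AH algebras, proved for connected compact Lie groups in \cite[Proposition 3.8]{HP}, follows with little extra work and without connectedness. With one further ingredient, the $K$-theory of lens spaces, we can also compute $\RD$ exactly for the finite group examples. Every positive even number appears, which suggests the following question.

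\begin{qst}
Let $G$ be a nontrivial finite group. Is every positive odd number the value of $\RD$ for some action of $G$ on a simple AF algebra with unique trace?
\end{qst}

Section~\ref{Sec_Lower} contains the lower bound. The theorem of Hirshberg and Phillips and its Lie group version are proved in Section~\ref{Sec_Constr}. The exact values are found in Section~\ref{Sec_Sharp}, on which nothing else depends.

\section{Preliminaries and the lower bound}\label{Sec_Lower}

All $C^*$-algebras are unital, and the maps in direct systems are unital and injective. We write $A_{\infty} = l^{\infty}(A)/c_0(A)$. An action on $A$ induces actions on $A_{\infty}$ and, entrywise, on matrices over $A$ and $A_{\infty}$. We use the same letter for all of them.

We use \cite[Definition 1.1]{HWZ} in its sequence algebra form; see \cite[Definition 3.2]{Gardella}.

\begin{dfn}
Let $\alpha$ be an action of a finite group $G$ on a $C^*$-algebra $B$. A \emph{system of $d+1$ commuting towers} in $B$ is a family of commuting positive elements $f^{(j)}_g \in B$, for $g \in G$ and $j = 0, 1, \ldots, d$, such that
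\[
\alpha_h \bigl( f^{(j)}_g \bigr) = f^{(j)}_{hg}, \qquad
f^{(j)}_g f^{(j)}_h = 0 \mbox{ for } g \neq h, \qquad
\sum_{j, g} f^{(j)}_g = 1.
\]
For an action $\alpha$ on a separable $C^*$-algebra $A$, the number $\RD(\alpha)$ is the least $d$ for which $A_{\infty} \cap A'$ contains such a system, and is $\infty$ if there is none.
\end{dfn}

If $H \subseteq G$ is a subgroup and $R$ is a set of representatives for its right cosets, then the elements $\sum_{g \in R} f^{(j)}_{hg}$, for $h \in H$, form commuting towers for $H$. Thus
\begin{equation}\label{Eq_Res}
\RD(\alpha|_H) \leq \RD(\alpha).
\end{equation}

From now on, $p$ is a prime, $\gamma$ is a generator of the cyclic group $\Z_p$, and $\zeta = e^{2 \pi i/p}$.

\begin{lem}\label{L_Matrix}
Let $\alpha$ be an action of $\Z_p$ on a $C^*$-algebra $B$ which contains a system of $d+1$ commuting towers. Then there is $u \in M_{p^d}(B)$ such that $u^p = 1$ and $\alpha_{\gamma}(u) = \zeta u$.
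\end{lem}

\begin{proof}
Set $y_j = \sum_{l=0}^{p-1} \zeta^{-l} \bigl( f^{(j)}_{\gamma^l} \bigr)^{1/p}$. These elements commute, and the tower relations give
\begin{equation}\label{Eq_y}
\alpha_{\gamma}(y_j) = \zeta y_j \qquad \mbox{and} \qquad y_0^p + y_1^p + \cdots + y_d^p = 1.
\end{equation}

Let $S \in M_p$ be the cyclic shift and let $D = \diag(1, \zeta, \ldots, \zeta^{p-1})$. If $a$ and $b$ are commuting elements of a unital complex algebra, then $S \otimes a + D \otimes b$ is a $p \times p$ matrix over a commutative algebra, with characteristic polynomial
\[
\prod_{l=0}^{p-1} (t - \zeta^l b) - a^p = t^p - a^p - b^p.
\]
By the Cayley--Hamilton theorem, $(S \otimes a + D \otimes b)^p = 1 \otimes (a^p + b^p)$.

Now define $u_j \in M_{p^j}(B)$ by $u_0 = y_0$ and $u_j = S \otimes u_{j-1} + D \otimes (1 \otimes y_j)$. The entries of $u_j$ are linear combinations of $y_0, \ldots, y_j$. Therefore $\alpha_{\gamma}(u_j) = \zeta u_j$, and $u_{j-1}$ commutes with $1 \otimes y_j$. By induction, $u_j^p = 1 \otimes (y_0^p + \cdots + y_j^p)$. Take $u = u_d$.
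\end{proof}

Suppose a compact group $G$ acts on a compact metrizable space $X$. We call an action of $G$ on $C(X, M_r)$ \emph{standard} if, for some unitary representation $w$ of $G$ on $\C^r$, it is given by
\[
\alpha_g(f)(x) = w_g f(g^{-1} x) w_g^*.
\]

\begin{lem}\label{L_Chern}
Let $N$ be a power of $p$, and let $X$ be a $(2N-1)$-connected compact metrizable space with a free action of $\Z_p$. Let $\alpha$ be a standard action on $C(X, M_r)$, with $r$ not divisible by $p$. Then no invertible element $a \in M_N(C(X, M_r))$ satisfies $\alpha_{\gamma}(a) = \zeta a$.
\end{lem}

\begin{proof}
A representation $V$ of $\Z_p$ gives a vector bundle $(X \times V)/\Z_p$ over $X/\Z_p$. Let $E$ be the bundle obtained from $w$, and let $L$ be the line bundle obtained from the character $\gamma \mapsto \zeta$. We take Chern classes with coefficients in $\F_p$.

We first recall why $c_1(L)^N \neq 0$. One has $H^*(B\Z_p; \Z) = \Z[t]/(pt)$, where $t$ is the first Chern class of the character $\gamma \mapsto \zeta$ (see \cite[Example 3.41]{Hatcher}). So $t^N$ is nonzero modulo $p$. Since $X$ is $(2N-1)$-connected, the classifying map $X/\Z_p \to B\Z_p$ is bijective on $\pi_i$ for $i < 2N$ and surjective on $\pi_{2N}$. It is therefore injective on $H^{2N}(-; \F_p)$, and it pulls $t^N$ back to $c_1(L)^N$.

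Suppose that $a$ exists. With $W = w_{\gamma}^{\oplus N}$, the equation $\alpha_{\gamma}(a) = \zeta a$ reads $W a(x) = a(\gamma x) \, \zeta W$. Thus $(x, \xi) \mapsto (x, a(x) \xi)$ descends to an isomorphism
\[
(L \otimes E)^{\oplus N} \cong E^{\oplus N}.
\]
Taking $N$-th powers is additive on the commutative $\F_p$-algebra $H^{\mathrm{even}}(X/\Z_p; \F_p)$. So for any complex vector bundle $F$, the Whitney sum formula gives
\[
c(F^{\oplus N}) = c(F)^N = 1 + c_1(F)^N + c_2(F)^N + \cdots,
\]
whence $c_N(F^{\oplus N}) = c_1(F)^N$. Since $c_1(L \otimes E) = c_1(E) + r c_1(L)$, we get
\[
0 = c_1(L \otimes E)^N - c_1(E)^N = r^N c_1(L)^N.
\]
As $p$ does not divide $r$, this is a contradiction.
\end{proof}

Together, the two lemmas give the lower bound.

\begin{prp}\label{P_Lower}
Let $d \in \Nz$, and let $X$ be a $(2p^d - 1)$-connected compact metrizable space with a free action of $\Z_p$. Let $(A, \alpha)$ be the limit of an equivariant direct system of algebras $A_m = C(X, M_{r_m})$ with standard actions. If no $r_m$ is divisible by $p$, then $\RD(\alpha) > d$.
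\end{prp}

\begin{proof}
Suppose $\RD(\alpha) \leq d$, and set $N = p^d$. Lemma~\ref{L_Matrix} provides $u \in M_N(A_{\infty})$ with $u^p = 1$ and $\alpha_{\gamma}(u) = \zeta u$. Represent $u$ by a bounded sequence $(a_i)$ in the dense subalgebra $\bigcup_m M_N(A_m)$ of $M_N(A)$. Replacing $a_i$ with
\[
\frac{1}{p} \sum_{l=0}^{p-1} \zeta^{-l} \alpha_{\gamma}^l(a_i)
\]
does not change $u$, so we may assume that $\alpha_{\gamma}(a_i) = \zeta a_i$. For large $i$ we have $\| a_i^p - 1 \| < 1$, so $a_i$ is invertible in any $M_N(A_m)$ which contains it. This contradicts Lemma~\ref{L_Chern}.
\end{proof}

\section{Constructions}\label{Sec_Constr}

Both constructions in this section use the following well known criterion for simplicity; compare \cite[Lemma 1]{Goodearl}.

\begin{lem}\label{L_Simple}
Let $X$ be a compact metrizable space and let $r \geq 2$. Let $A$ be the limit of the algebras $A_m = C(X, M_{r^m})$ under maps
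\[
f \mapsto \diag(f, \, f \circ T_{m,1}, \ldots, f \circ T_{m, r-1}),
\]
with $T_{m,i} \colon X \to X$ continuous. If $\{ T_{l,1}(x) \mid l \geq m \}$ is dense in $X$ for all $x \in X$ and all $m$, then $A$ is simple.
\end{lem}

\begin{proof}
A nonzero closed ideal of $A$ contains a nonzero element $f$ of some $A_m$. The open sets $\{ x \mid f(T_{l,1}(x)) \neq 0 \}$, for $l \geq m$, cover $X$. Choose $l_0$ so that those with $l < l_0$ already do. The image of $f$ in $A_{l_0}$ has $f \circ T_{l,1}$ as a diagonal block whenever $m \leq l < l_0$. It therefore vanishes nowhere, and the ideal it generates contains $1$.
\end{proof}

To recognize AF algebras, we quote two general theorems.
\begin{enumerate}
\item[(A)] (\cite{EHS}; see \cite[Section 7]{Blackadar}.) A countable unperforated ordered abelian group with Riesz interpolation and a distinguished order unit is isomorphic to $(K_0(B), K_0(B)_+, [1])$ for some unital AF algebra $B$. The tracial states of $B$ correspond to the states of the group, and $B$ is simple if every nonzero positive element is an order unit.
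\item[(B)] (\cite{EGL}.) Simple unital AH algebras with no dimension growth are determined up to isomorphism by the invariant consisting of $(K_0, (K_0)_+, [1])$, $K_1$, the tracial state space, and its pairing with $K_0$.
\end{enumerate}

The next result is \cite[Theorem 3.3]{HP}, with an explicit upper bound added. The trivial group must be excluded, since its actions have Rokhlin dimension zero.

\begin{thm}\label{T_Main}
Let $G$ be a nontrivial finite group, let $p$ be a prime dividing $|G|$, and let $n \in \N$. Then there are a simple unital AF algebra $A$ with unique trace and an action $\alpha \colon G \to \Aut(A)$ satisfying
\[
n < \RD(\alpha) \leq 2p^n.
\]
\end{thm}

\begin{proof}
Let $k \in \N$; we specify it in the last paragraph. Let $X$ be the join of $2k+1$ copies of $G$. Concretely, $X$ consists of the arrays $\bigl( x^{(j)}_g \bigr)_{g \in G, \, 0 \leq j \leq 2k}$ of nonnegative numbers with sum $1$ and with at most one nonzero entry for each $j$. The group acts freely on $X$ by $(hx)^{(j)}_{hg} = x^{(j)}_g$. The join of a finite complex $Y$ with $G$ is a union of $|G|$ cones on $Y$, and collapsing one of them leaves a wedge of $|G| - 1$ suspensions of $Y$. By induction, $X$ is homotopy equivalent to a finite wedge of spheres of dimension $2k$.

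Set $r = |G| + 1$. Index the matrix units of $M_r$ by $\{0\} \sqcup G$, and let $w$ be the permutation representation which fixes $0$ and acts on $G$ by left translation. Give $A_m = C(X, M_r^{\otimes m})$ the standard action coming from $w^{\otimes m}$. Choose a sequence $(x_m)$ in $X$ all of whose tails are dense, and map $A_m$ to $A_{m+1} = M_r \otimes A_m$ by
\[
f \mapsto e_{0,0} \otimes f + \sum_{g \in G} e_{g,g} \otimes f(g x_m).
\]
This map is equivariant, because $h \in G$ sends the constant function $e_{g,g} \otimes f(g x_m)$ to $e_{hg,hg} \otimes \alpha_h(f)(hg x_m)$. Let $(A, \alpha)$ be the direct limit. By Lemma~\ref{L_Simple}, $A$ is simple.

Since each $A_m$ has a tracial state, so does $A$. For $f \in A_m$ and $l > m$, the image of $f$ in $A_l$ is the direct sum of $f$ and a constant matrix. A tracial state on $A_l$ is the integral of the normalized trace against a probability measure. So any two tracial states on $A$ differ at $f$ by at most $2 r^{m-l} \| f \|$. Letting $l \to \infty$ shows that the trace is unique.

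We claim that $A$ is AF. From the homotopy type of $X$, we have $K_1(A_m) = 0$ and $K_0(A_m) = \Z \oplus \Gamma$, where $\Z$ is generated by the trivial line bundle and $\Gamma = \widetilde{K}^0(X)$ is free abelian of finite rank. The connecting maps induce $(s, \eta) \mapsto (rs, \eta)$. Hence
\[
K_1(A) = 0, \qquad K_0(A) = \Z[1/r] \oplus \Gamma, \qquad [1] = (1, 0).
\]
A nonzero vector bundle on $X$ has positive rank, and for fixed $\eta$ the class $(s, \eta) \in K^0(X)$ is that of a vector bundle for all large $s$. Therefore
\[
K_0(A)_+ = \{ 0 \} \cup \{ (s, \eta) \mid s > 0 \}.
\]
This order is unperforated because $\Gamma$ is torsion free, and has interpolation because $\Z[1/r]$ is densely ordered. Every nonzero positive element is an order unit, and the only state is $(s, \eta) \mapsto s$. By (A), some simple unital AF algebra has the same invariant as $A$. The claim now follows from (B).

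It remains to bound $\RD(\alpha)$. The coordinate functions $x \mapsto x^{(j)}_g$ form a system of $2k+1$ commuting towers in the center of each $A_m$. Letting $m$ vary gives such a system in $A_{\infty} \cap A'$, so $\RD(\alpha) \leq 2k$.

Finally, take $k = p^n$, and choose a subgroup $\Z_p \subseteq G$. Then $X$ is $(2p^n - 1)$-connected and $p$ does not divide $r^m$. By (\ref{Eq_Res}) and Proposition~\ref{P_Lower}, we have $\RD(\alpha) \geq \RD(\alpha|_{\Z_p}) > n$.
\end{proof}

We next consider compact Lie groups. Here $\RD(\alpha) \leq d$ means that there are equivariant completely positive contractive order zero maps $\varphi_0, \ldots, \varphi_d \colon C(G) \to A_{\infty}^{(\alpha)} \cap A'$, all of whose values commute, with $\sum_j \varphi_j(1) = 1$ (\cite[Definition 3.2]{Gardella}). The algebra $A_{\infty}^{(\alpha)}$ is the image of the set of elements of $l^{\infty}(A)$ on which $G$ acts continuously. As in \cite[Proposition 3.8]{HP}, we use Stiefel manifolds.

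\begin{prp}\label{P_Lie}
Let $G$ be a nontrivial compact Lie group, connected or not, and let $n \in \N$. Then $G$ has an action $\alpha$ on a simple unital AH algebra with no dimension growth such that $n < \RD(\alpha) < \infty$.
\end{prp}

\begin{proof}
We begin with a general observation. If a compact Lie group $K$ acts smoothly and freely on a compact manifold $Y$, then $Y \to Y/K$ is a principal bundle. So $Y$ is covered by finitely many invariant open sets $U_i$ with equivariant maps $\pi_i \colon U_i \to K$. If $(h_i)$ is an invariant partition of unity subordinate to this cover, then $\sigma_i(f) = h_i \cdot (f \circ \pi_i)$ defines equivariant completely positive contractive order zero maps $C(K) \to C(Y)$ with $\sum_i \sigma_i(1) = 1$.

The group $G$ is finite or contains a circle, so it has a subgroup $\Z_p$ for some prime $p$. Apply the observation to the action of $\Z_p$ on $G$ by left translation, and let $c$ be the number of maps $\sigma_i$ obtained. Set $d = c(n+1) - 1$. For any action $\alpha$ of $G$ with $\RD(\alpha) \leq n$, the compositions $\varphi_j \circ \sigma_i$ show that $\RD(\alpha|_{\Z_p}) \leq d$.

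Embed $G$ in a unitary group $U_q$, and let $X$ be the manifold of linear isometries $\C^q \to \C^{q + p^d}$. It is $2p^d$-connected (\cite[Examples 4.53 and 4.54]{Hatcher}). The formula $g \cdot x = x \circ g^{-1}$ defines a free action of $G$, which commutes with the transitive action of $U_{q + p^d}$ by composition on the left. Choose a sequence $(v_m)$ in $U_{q + p^d}$ all of whose tails are dense. Let $A$ be the simple algebra obtained from Lemma~\ref{L_Simple} with $r = p + 1$ and $T_{m,i}(x) = v_m \circ x$ for all $i$. The connecting maps respect the standard actions with $w$ trivial, so we get an action $\alpha$ of $G$ on $A$.

Proposition~\ref{P_Lower} gives $\RD(\alpha|_{\Z_p}) > d$, and hence $\RD(\alpha) > n$. The centers of the algebras $A_m$ give a unital equivariant homomorphism $C(X) \to A_{\infty}^{(\alpha)} \cap A'$. Applying the observation to the action of $G$ on $X$ thus shows that $\RD(\alpha) < \infty$.
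\end{proof}

\section{Exact values for finite groups}\label{Sec_Sharp}

The gap between the bounds in Theorem~\ref{T_Main} can be closed by using the usual matrix for the Bott element in place of Lemma~\ref{L_Matrix}, and $K$-theory in place of Chern classes. We need the following computation for lens spaces (\cite[Section 2.7]{Atiyah}). Let $\gamma$ act on $S^{2k+1} \subseteq \C^{k+1}$ as multiplication by $\zeta$, and let $\lambda$ be the class of the line bundle obtained from the character $\gamma \mapsto \zeta^{-1}$. Then
\begin{equation}\label{Eq_Lens}
K^0(S^{2k+1}/\Z_p) = \Z[\lambda] \big/ \bigl( \lambda^p - 1, \, (1 - \lambda)^{k+1} \bigr).
\end{equation}
We also write $\lambda$ for the corresponding class on the orbit space of any compact free $\Z_p$-space.

\begin{prp}\label{P_Sharp}
Let $G$ be a nontrivial finite group and let $k \in \N$. The action $\alpha$ built from the join of $2k+1$ copies of $G$ in the proof of Theorem~\ref{T_Main} satisfies $\RD(\alpha) = 2k$.
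\end{prp}

\begin{proof}
We know that $\RD(\alpha) \leq 2k$. Suppose that the inequality is strict, and restrict to a subgroup $\Z_p$. Then there are $y_0, \ldots, y_{2k-1}$ as in (\ref{Eq_y}), lying in a commutative unital $C^*$-subalgebra of $A_{\infty}$. For $j = 1, \ldots, k$, set
\[
z_j = y_{2j-2} - e^{\pi i/p} y_{2j-1}.
\]
A character which vanishes at $z_j$ also vanishes at $y_{2j-2}^p + y_{2j-1}^p$. By (\ref{Eq_y}), no character vanishes at every $z_j$, so $\sum_j z_j^* z_j$ is invertible.

Let $\Lambda$ be the exterior algebra of $\C^k$, and let $\varepsilon_j$ be exterior multiplication by the $j$-th basis vector. Set
\[
b = \sum_{j=1}^k \bigl( \varepsilon_j \otimes z_j + \varepsilon_j^* \otimes z_j^* \bigr) \in B(\Lambda) \otimes A_{\infty}.
\]
The anticommutation relations give $b^2 = 1 \otimes \sum_j z_j^* z_j$. Since $b$ exchanges even and odd degrees, its block $b_0$ from $\Lambda^{\mathrm{even}}$ to $\Lambda^{\mathrm{odd}}$ is an invertible matrix over $A_{\infty}$. Let $v$ be the unitary which acts on $\Lambda^l$ as $\zeta^{-l}$. Then $b_0$ is fixed by $\Ad(v) \otimes \alpha_{\gamma}$.

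Lifting $b_0$ and averaging over $\Z_p$, as in the proof of Proposition~\ref{P_Lower}, we get a fixed invertible matrix over some $A_m$. This is an equivariant isomorphism between the bundles over $X$ with fibers $\Lambda^{\mathrm{even}} \otimes \C^{r^m}$ and $\Lambda^{\mathrm{odd}} \otimes \C^{r^m}$. If $E$ is the bundle over $X/\Z_p$ obtained from $w^{\otimes m}$, it follows that $(1 - \lambda)^k [E] = 0$. The action of $\Z_p$ on $(\{0\} \sqcup G)^m$ has exactly one fixed point, so $[E] - 1$ is a multiple of $1 + \lambda + \cdots + \lambda^{p-1}$. Since $\lambda^p = 1$, we conclude that $(1 - \lambda)^k = 0$ in $K^0(X/\Z_p)$.

Give $S^{2k+1}/\Z_p$ its usual CW structure, with one cell in each dimension, and let $Y$ be the $2k$-skeleton. As $X$ is $(2k-1)$-connected, the preimage of $Y$ in $S^{2k+1}$ can be mapped equivariantly to $X$, one orbit of cells at a time. So $(1 - \lambda)^k = 0$ in $K^0(Y)$. Collapsing $Y$ leaves $S^{2k+1}$, and $\widetilde{K}^0(S^{2k+1}) = 0$, so restriction to $Y$ is injective on $K^0$. Thus $(1 - \lambda)^k = 0$ in the ring (\ref{Eq_Lens}). Substituting $\zeta$ for $\lambda$, we find that $(1 - \zeta)^{k+1}$ divides $(1 - \zeta)^k$ in $\Z[\zeta]$, so that $1 - \zeta$ is a unit. But $\Z[\zeta]/(1 - \zeta) \cong \F_p$, a contradiction.
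\end{proof}

For $G = \Z_2$ we have $r = 3$ and $\Gamma \cong \Z$ for every $k$. So a single simple AF algebra carries actions of $\Z_2$ with every positive even value of $\RD$. This sharpens \cite[Proposition 3.4]{HP}.

\end{document}
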